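# Iteratively reweighted least squares for sparse regularization: convergence for every smoothing schedule, and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study iteratively reweighted least squares (IRLS) for $\frac12\|Ax-b\|^2+\sum_k\lambda_k|x_k|^{q_k}$ with $1\le q_k\le2$. We cover both the explicit scheme of Voronin and Daubechies and classical IRLS with exact solves. For every positive smoothing sequence that decreases to zero, the iterates converge to a minimizer of maximal support. No uniqueness or null space property is assumed. With geometric smoothing, convergence is linear if strict complementarity holds. Otherwise the objective error has exact order $n^{-2}$, and no schedule does better. We also prove an explicit $O(1/n)$ bound in which the usual factor $1/\epsilon$ is replaced by $\log^2(1/\epsilon)$.

## 1. Introduction

Let $A\in\mathbb R^{M\times N}$, $b\in\mathbb R^M$, $\lambda_k>0$ and $q_k\in[1,2]$. Put
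$$f(x)=\tfrac12\|Ax-b\|^2,\qquad F(x)=f(x)+\sum_k\lambda_k|x_k|^{q_k},\qquad F_\epsilon(x)=f(x)+\sum_k\lambda_k(x_k^2+\epsilon^2)^{q_k/2}.$$
Let $F^*=\min F$ and $X^*=\arg\min F$. Norms are Euclidean or spectral, and $\|v\|_H^2=\langle v,Hv\rangle$.

A *schedule* is a positive nonincreasing sequence $\epsilon_n\to0$. It may be chosen adaptively. Fix a symmetric matrix $H\succeq\frac12A^TA$. We study the iteration
$$(H+D_n)x^{n+1}=Hx^n-\nabla f(x^n),\tag{1}$$
where
$$s^n_k=\sqrt{(x^n_k)^2+\epsilon_n^2},\qquad D_n=\operatorname{diag}\big(\lambda_kq_k(s_k^n)^{q_k-2}\big).$$
The choice $H=A^TA$ is classical IRLS. The choice $H=\mathrm{Id}$, allowed when $\|A\|\le\sqrt2$, is the scheme of Voronin and Daubechies [VD].

### Previous results

Voronin and Daubechies assume $\|A\|<1$ and use the rule
$$\epsilon_n=\min\big\{\epsilon_{n-1},\,(\|x^n-x^{n-1}\|+\alpha^n)^{1/2}\big\},\qquad 0<\alpha<1.\tag{2}$$
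They prove that $F(x^n)\to F^*$, and deduce convergence of $x^n$ when the minimizer is unique. Their proof relies on the coupling in (2) and gives no rate. The strongest related results that we know are the following.

* Fornasier, Peter, Rauhut and Worm [FPRW] extend this subsequence analysis to inexact conjugate gradient solves. They explicitly leave rates for the penalized problem aside.
* Rajaratnam, Roberts, Sparks and Dalal [RRSD] prove almost sure convergence of unsmoothed IRLS for the lasso from a random start. Their assumptions force a unique minimizer.
* Beck [B] treats a wider class of problems with fixed $\epsilon$. He proves $F_\epsilon(x^n)-\min F_\epsilon=O(1/(\epsilon n))$. For the lasso this gives $O(\delta^{-2})$ iterations for accuracy $\delta$.
* Linear rates with vanishing smoothing are known under null space properties. For basis pursuit, the local rate is due to Daubechies, DeVore, Fornasier and Güntürk [DDFG], and the global rate to Kümmerle, Mayrink Verdun and Stöger [KMS]. See [MMKJ] for the square-root lasso and [KMaS] for the nuclear norm.

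### New results

The vector $p^*=-\nabla f(x^*)$ is the same for all $x^*\in X^*$. Partition the indices with $q_k=1$ into three sets:

* $I$: those with $|p_k^*|<\lambda_k$;
* $S$: those with $x_k\ne0$ for some $x\in X^*$;
* $Z$: those with $|p^*_k|=\lambda_k$ and $x_k=0$ for all $x\in X^*$.

The condition $Z=\emptyset$ is *strict complementarity*. Let $x^c$ be the unique minimizer over $X^*$ of
$$R(x)=\sum_{k\in S}\frac{\lambda_k}{|x_k|}\in[0,\infty].$$
Finally, put $e_n=F_{\epsilon_n}(x^n)-F^*$, so that $0\le F(x^n)-F^*<e_n$.

**Theorem 1 (convergence).** For every $x^0$ and every schedule, $x^n$ converges to a point $x^\infty$ in the relative interior of $X^*$. In particular, the support of $x^\infty$ contains the support of every minimizer. If $\sum\epsilon_n^2=\infty$, then $x^\infty=x^c$.

**Theorem 2 (sharp rates).** For every $x^0$ and every schedule there are $c,C>0$ and $\rho\in(0,1)$ such that the following hold for all large $n$.

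(a) $e_n\le C(n^{-2}+\epsilon_{\lfloor n/2\rfloor})$.

(b) If $Z=\emptyset$, then $e_{n+1}\le\rho e_n+C\epsilon_n$.

(c) $\|x^n-x^\infty\|\le C\big(\sqrt{e_n}+\sum_{j\ge n}\epsilon_j^2\big)$.

(d) If $Z\ne\emptyset$, then $\operatorname{dist}(x^n,X^*)\ge c/n$ and $F(x^n)-F^*\ge c/n^2$.

This gives a dichotomy for any geometric schedule. If $Z=\emptyset$, the values and the iterates converge R-linearly. If $Z\neq\emptyset$, then
$$F(x^n)-F^*=\Theta(n^{-2}),\qquad\|x^n-x^\infty\|=\Theta(n^{-1}).$$
The lower bounds hold for every such problem, every start and every schedule.

The constants in Theorem 2 depend on the trajectory. The next bound is explicit.

**Theorem 3 (global bound).** Suppose $H\succeq A^TA$. Let $(\epsilon_n)$ be positive and nonincreasing, not necessarily tending to zero. Fix $x^*\in X^*$ and $T\ge1$, and put
$$V=F_{\epsilon_0}(x^0),\quad \Delta=\max_{F(x)\le V}\|x-x^*\|_H,\quad L=\log\frac{\max_k(V/\lambda_k)^{1/q_k}}{\epsilon_T},\quad\beta_n=\sum_k\lambda_k\epsilon_n^{q_k}.$$
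Then
$$e_T\le\frac{2\Delta^2+9V+40\|H\|\,\|x^*\|^2L^2}{T}+\frac8{T^2}\sum_{n<T}(n+1)\beta_n .$$

Take either a constant $\epsilon$ proportional to $\delta$, or $\epsilon_n=(n+1)^{-2}$. Then accuracy $\delta$ needs $O(\delta^{-1}\log^2(1/\delta))$ iterations, in place of $O(\delta^{-2})$.

**Corollary 4 (the original algorithm).** Let $H=\mathrm{Id}$ and $\|A\|\le\sqrt2$, and use rule (2). Then $x^n$ converges to a minimizer of maximal support, and $F(x^n)-F^*=O(n^{-1/3})$. There is a one-dimensional problem on which $F(x^n)-F^*\ge c/n$ for all large $n$.

So rule (2) is not needed for convergence, and it can be slower than a geometric schedule. We do not determine its exact worst-case exponent. We also do not treat equality-constrained basis pursuit or the accelerated variant in [VD].

Two thresholds above are sharp.

* Take $N=1$, $q=2$, $b=0$ and $H=1$. Then $x^{n+1}=(1-A^2)x^n/(1+2\lambda)$, which diverges if $x^0\ne0$ and $A^2>2+2\lambda$. So $\sqrt2$ cannot be increased.
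* Take $A=(1\ \ 1)$, $b=2$, $\lambda_k=q_k=1$ and $H=A^TA$. Then $x^{n+1}$ is a positive multiple of $s^n$. Hence $\theta_n=((x_1^n)^2-(x_2^n)^2)/\|x^n\|^2$ satisfies $\theta_{n+1}=\theta_n/(1+2\epsilon_n^2/\|x^n\|^2)$. If $\theta_0\ne0$, the limit is $x^c=(\frac12,\frac12)$ exactly when $\sum\epsilon_n^2=\infty$.

### Method

Entropy potentials are classical for multiplicative algorithms [E], and Straszak and Vishnoi [SV] used a logarithmic potential for a damped form of IRLS. Comparison with a path of regularized minimizers appears in [AC], and the derivation of rates from error bounds in [LT].

Here the iteration is undamped and the smoothing errors need not be summable. For Theorem 1 we compare the iterates with *translates* of the regularized path and determine the sign of the resulting error. For Theorem 3 we control the lack of damping by summation by parts.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the problem, $H$, $x^0$ and the schedule, but not on $n$.

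## 2. Preliminaries

### The solution set

By strict convexity, $Ax$ and the coordinates $x_k$ with $q_k>1$ are constant on $X^*$. After changing the signs of some coordinates, and conjugating $H$ accordingly, we may assume that $p_k^*=\lambda_k$ on $S\cup Z$.

For $x^*\in X^*$ we have
$$F(x)-F^*=\tfrac12\|A(x-x^*)\|^2+\sum_kB_k(x_k),\tag{3}$$
where $B_k(t)=\lambda_k|t|^{q_k}-\lambda_k|x_k^*|^{q_k}-p_k^*(t-x_k^*)\ge0$. If $q_k=1$, then $B_k(t)=\lambda_k|t|-p_k^*t$. If $q_k>1$, then $B_k(t)\ge c(t-x_k^*)^2$ on bounded sets. Thus
$$X^*=\{x:\ Ax=Ax^*,\ \ x_k=x_k^*\text{ if }q_k>1,\ \ x_I=0,\ \ x_{S\cup Z}\ge0\}.$$

Hoffman's theorem [H] says that the distance to a nonempty polyhedron is at most a constant times the violation of its defining constraints. With (3), it gives
$$\operatorname{dist}(x,X^*)^2\le C(F(x)-F^*)\quad\text{on bounded sets}.\tag{4}$$

The relative interior is $\operatorname{ri}X^*=\{x\in X^*:x_S>0\}$. Every difference $v$ of two minimizers satisfies
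$$\operatorname{supp}v\subset S,\qquad Av=0,\qquad\sum_{k\in S}\lambda_kv_k=\langle p^*,v\rangle=0.\tag{5}$$
The function $R:X^*\to[0,\infty]$ is continuous. It is finite exactly on $\operatorname{ri}X^*$ and strictly convex there. So $x^c$ is well defined and lies in $\operatorname{ri}X^*$.

### Descent and cluster points

Put $d^n=x^{n+1}-x^n$ and $p^n=D_nx^{n+1}$. Then (1) gives
$$p^n=-\nabla f(x^n)-Hd^n,\qquad(H+D_n)d^n=-\nabla F_{\epsilon_n}(x^n).\tag{6}$$
Concavity of $t\mapsto t^{q_k/2}$ gives
$$F_{\epsilon_n}(x^{n+1})\le F_{\epsilon_n}(x^n)+\langle\nabla F_{\epsilon_n}(x^n),d^n\rangle+\tfrac12\|Ad^n\|^2+\tfrac12\|d^n\|_{D_n}^2.$$
Since $\epsilon_{n+1}\le\epsilon_n$, it follows that
$$e_n-e_{n+1}\ge\|d^n\|_H^2-\tfrac12\|Ad^n\|^2+\tfrac12\|d^n\|_{D_n}^2\ge\tfrac12\|d^n\|^2_{D_n}.\tag{7}$$
Hence $e_n$ is nonincreasing, $x^n$ is bounded, and $D_n\succeq c\,\mathrm{Id}$. Therefore
$$\|d^n\|^2+\|d^n\|_{H+D_n}^2\le C(e_n-e_{n+1}),\qquad\sum_n\|d^n\|^2<\infty.\tag{8}$$
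These facts do not use $\epsilon_n\to0$. We also record that $F\le F_\epsilon\le F+C_0\epsilon$ for $\epsilon\le\epsilon_0$, with a fixed constant $C_0$.

**Lemma 5.** For every schedule, all cluster points of $(x^n)$ lie in $X^*$. Moreover $e_n\to0$ and $p^n\to p^*$. For large $n$ and $k\in S\cup Z$,
$$x_k^{n+1}=p_k^ns_k^n/\lambda_k\ge s_k^n/2,\qquad x_k^n\ge\epsilon_n/2,\qquad s_k^n\le3x_k^n.\tag{9}$$

*Proof.* Let $\bar x$ be a cluster point. Passing to the limit in (6) gives
$$-\partial_kf(\bar x)=\lambda_kq_k|\bar x_k|^{q_k-2}\bar x_k\quad\text{whenever }\bar x_k\ne0.$$
So $\bar x$ minimizes $F$ on the coordinate subspace determined by its support. All minimizers on one such subspace have the same image under $A$. Thus the bounded sequence $Ax^n$ has finitely many cluster points. Since $Ad^n\to0$, it converges. Hence $p^n\to\bar p$, where $\bar p=-\nabla f(\bar x)$ for every cluster point $\bar x$.

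Suppose that the optimality condition fails at an index with $\bar x_k=0$. Then either $q_k=1$ and $|\bar p_k|>\lambda_k$, or $q_k>1$ and $\bar p_k\ne0$. In both cases there is $\delta>0$ such that, for large $n$,
$$s_k^{n+1}\ge|x_k^{n+1}|=\frac{|p_k^n|}{\lambda_kq_k}(s_k^n)^{2-q_k}\ge\delta^{q_k-1}(s_k^n)^{2-q_k}\ge\min(\delta,s_k^n).$$
Since $s_k^n>0$, this gives $\liminf s_k^n>0$, contradicting $\bar x_k=0$. So $\bar x\in X^*$ and $\bar p=p^*$. The other claims follow, using $p_k^*=\lambda_k$ for (9). ∎

## 3. Proof of Theorem 1

By Lemma 5, $x_k^n\to x_k^c$ for $k\notin S$. We may therefore assume $S\ne\emptyset$.

### 3.1 The regularized path

For $0<\epsilon\le\epsilon_0$, let $z=z(\epsilon)$ be the minimizer of $F_\epsilon$. It is bounded. It is $C^1$ in $\epsilon$ because the Hessian of $F_\epsilon$ is positive definite. Define the following functions of $\epsilon$:
$$\sigma_k=\sqrt{z_k^2+\epsilon^2},\qquad\pi_k=-\partial_kf(z)=\lambda_kq_k\sigma_k^{q_k-2}z_k,\qquad\chi_k=\pi_kz_k/\sigma_k\ge0.$$

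We use Miller's theorem [M] that the real field expanded by all real power functions is o-minimal and polynomially bounded. It implies that a bounded definable function $h$ on $(0,\epsilon_0]$ is monotone near $0$ and satisfies $|h(\epsilon)-h(0+)|\le C\epsilon^\gamma$ for some $\gamma>0$. If $h$ is also $C^1$, integration by parts shows that $|h'(\epsilon)|\log(1/\epsilon)$ is integrable at $0$. This applies to $z_k$ and $\chi_k$.

The limit $z(0+)$ belongs to $X^*$. We claim that it equals $x^c$. Put $v=x^c-z(0+)$. By (5), the inequality $F_\epsilon(z)\le F_\epsilon(z+v)$ is equivalent to
$$\sum_{k\in S}\frac{\lambda_k}{\sqrt{z_k^2+\epsilon^2}+z_k}\le\sum_{k\in S}\frac{\lambda_k}{\sqrt{(z_k+v_k)^2+\epsilon^2}+z_k+v_k}.$$
Letting $\epsilon\to0$ gives $R(z(0+))\le R(x^c)$, which proves the claim.

Thus $\pi(\epsilon)\to p^*$, and we can fix $\gamma\in(0,1]$ with
$$\|z(\epsilon)-x^c\|\le C\epsilon^\gamma.\tag{10}$$

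### 3.2 A local Lyapunov inequality

Let $g(t)=t-1-\log t$. It is nonnegative, decreasing on $(0,1]$ and increasing on $[1,\infty)$. For $a,r>0$, direct expansion gives
$$(a-1)(ar-1)=g(ar)-g(r)+r(a-1)^2-g(a).$$
Since $g(a)\le(a-1)^2/a$, we obtain
$$(a-1)(ar-1)\ge g(ar)-g(r)-\frac{1-ar}{a}(a-1)^2.\tag{11}$$

For $y\in X^*$, consider the translated path $w(\epsilon)=z(\epsilon)+y-x^c$. By (5), $\nabla f(w)=-\pi$, and $w_k=z_k$ for $k\notin S$. Call $y$ *$n$-admissible* if $w_k(\epsilon)\ge\epsilon$ for all $k\in S$ and all $0<\epsilon\le\epsilon_n$.

Let $K=\{k\notin S:q_k<2\}$, and define
$$\Phi^y(x,\epsilon)=\tfrac12\|x-w\|_H^2+\sum_{k\in S}\pi_kw_k\,g\Big(\frac{x_k}{w_k}\Big)+\sum_{k\in K}\pi_kz_k\,g\Big(\frac{\sqrt{x_k^2+\epsilon^2}}{\sigma_k}\Big).$$
With $z,\sigma,\pi,w$ evaluated at $\epsilon_n$, put
$$\Phi_n^y=\Phi^y(x^n,\epsilon_n),\qquad G_n^y=\sum_{k\in S}\pi_k\Big(\frac{s_k^nz_k}{\sigma_k}-w_k\Big)\log\frac{x_k^n\sigma_k}{s_k^nz_k}.$$
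These are well defined when $n$ is large and $y$ is $n$-admissible. All terms of $\Phi_n^y$ are then nonnegative. Since $w\,g(x/w)\ge(x-w)^2/(2\max(x,w))$ for positive numbers $x,w$,
$$\Phi_n^y\ge c\,\|x_S^n-w_S(\epsilon_n)\|^2,\tag{12}$$
with $c$ independent of $y$.

**Lemma 6.** There are $\delta>0$, an index $n_0$ and a summable sequence $\omega_n\ge0$, all independent of $y$, with the following property. If $n\ge n_0$, $y$ is $n$-admissible and $\Phi_n^y\le\delta$, then
$$\Phi_{n+1}^y\le\Phi_n^y-G_n^y+\omega_n.$$

*Proof.* All constants in this proof are independent of $y$. In Steps 1–3 we fix $\epsilon=\epsilon_n$. When treating one coordinate we drop $k$ and write $x,x^+,s,p$ for $x_k^n,x_k^{n+1},s_k^n,p_k^n$.

*Step 1: the quadratic part.* Put $\xi=x^n-w$. By (6), $p^n-\pi=-A^TA\xi-Hd^n$. Hence
$$\langle p^n-\pi,\xi+d^n\rangle\le-\tfrac12\|A\xi\|^2+\tfrac12\|Ad^n\|^2+\tfrac12\|\xi\|_H^2-\tfrac12\|\xi+d^n\|_H^2.$$
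Also $\|p^n-\pi\|^2\le C(\|A\xi\|^2+\|d^n\|^2)$. So there is a fixed $\kappa>0$ with
$$\langle p^n-\pi,x^{n+1}-w\rangle+\kappa\|p^n-\pi\|^2\le\tfrac12\|x^n-w\|_H^2-\tfrac12\|x^{n+1}-w\|_H^2+C\|d^n\|^2.\tag{13}$$
We bound the left side from below, one coordinate at a time. If $q_k=2$, then $p-\pi=2\lambda(x^+-z)$, so the contribution is nonnegative.

*Step 2: $k\in S$.* Put $a=p/\pi$ and $r=sz/(\sigma w)$. Then $ar=x^+/w$. Multiplying (11) by $\pi w$ gives
$$(p-\pi)(x^+-w)\ge\pi w\,[g(x^+/w)-g(r)]-\frac{w-x^+}{p}(p-\pi)^2.$$
By (12), $(w-x^+)/p\le C(\sqrt\delta+\|d^n\|)$. This is at most $\kappa$ if $\delta$ is small and $n_0$ is large. Convexity of $t\mapsto g(e^t)$ gives
$$g(x/w)\ge g(r)+(r-1)\log\frac{x}{wr}.$$
So this coordinate contributes at least $\pi w[g(x^+/w)-g(x/w)]$ plus the $k$-th term of $G_n^y$.

*Step 3: $k\in K$.* Put $\hat s=\sqrt{(x^+)^2+\epsilon^2}$. We show that, for large $n$,
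$$(p-\pi)(x^+-z)\ge\pi z\,[g(\hat s/\sigma)-g(s/\sigma)]-\kappa(p-\pi)^2.\tag{14}$$
If $z=0$, then $\pi=0$, and (14) follows from $px^+\ge0$. Otherwise put $a=|p/\pi|$ and $r=(s/\sigma)^{2-q}$, so that $ar=|x^+/z|$. The numbers $p/\pi$ and $x^+/z$ have the same sign. Therefore
$$(p-\pi)(x^+-z)\ge\pi z(a-1)(ar-1),\qquad\pi z(a-1)^2\le\frac{\sigma^{2-q}}{\lambda q}(p-\pi)^2.$$
The ratio $\hat s/\sigma$ lies between $1$ and $ar$, and $r$ lies between $1$ and $s/\sigma$. Thus $g(\hat s/\sigma)\le g(ar)$ and $g(r)\le g(s/\sigma)$.

Suppose first that $a\ge\frac12$ or $ar\ge1$. Then (11) gives (14) with $\kappa$ replaced by $2\sigma^{2-q}(1-ar)_+/(\lambda q)$. This coefficient tends to zero, because $\sigma\to0$ if $x_k^c=0$, and $ar\to1$ if $x_k^c\ne0$.

Now suppose that $a<\frac12$ and $ar<1$. For large $n$ this forces $x_k^c=0$, since otherwise $a\to1$. The left side of (14) is nonnegative, and $\epsilon\le\hat s\le\sigma$. Hence
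$$g(\hat s/\sigma)\le\log(\sigma/\epsilon)\le4(a-1)^2\log(\sigma/\epsilon).$$
So (14) holds with coefficient $4\sigma^{2-q}\log(\sigma/\epsilon)/(\lambda q)$. This tends to zero because $\sigma\le C\epsilon^\gamma$ by (10).

Inserting Steps 2 and 3 in (13) gives
$$\Phi^y(x^{n+1},\epsilon_n)\le\Phi_n^y-G_n^y+C\|d^n\|^2.$$

*Step 4: changing $\epsilon$.* Fix $x=x^{n+1}$ and let $\epsilon$ vary in $[\epsilon_{n+1},\epsilon_n]$. Note that $w'=z'$, $\|\pi'\|\le C\|z'\|$ and $|\sigma_k'|\le1+|z_k'|$.

For $k\in S$, the term of $\Phi^y$ is $\pi(x-w+w\log w-w\log x)$. By (9) and admissibility, both $x$ and $w$ lie in $[\epsilon/2,C]$. So its derivative is $O(\|z'\|\log(1/\epsilon))$.

For $k\in K$, the term is $\chi\Lambda$, where $\Lambda=s-\sigma-\sigma\log(s/\sigma)$ and $s=\sqrt{x^2+\epsilon^2}$. We have $|\Lambda|\le C\log(1/\epsilon)$ and
$$\Lambda'=s'(1-\sigma/s)-\sigma'\log(s/\sigma),\qquad0\le s'\le1.$$
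Here $\sigma/s\le C\epsilon^{\gamma-1}$. This follows from (10) if $x_k^c=0$, and from $s\ge c$ otherwise. Altogether,
$$|\partial_\epsilon\Phi^y(x^{n+1},\epsilon)|\le W(\epsilon):=C\epsilon^{\gamma-1}+C\Big(1+\|z'\|+\sum_k|\chi_k'|\Big)\log\frac1\epsilon.$$
By Section 3.1, $W$ is integrable at $0$. Take $\omega_n=C\|d^n\|^2+\int_{\epsilon_{n+1}}^{\epsilon_n}W$. ∎

Induction now gives a trapping principle. Suppose that $m\ge n_0$, that $y$ is $m$-admissible, that $G_n^y\ge0$ for all $n\ge m$, and that $\Phi_m^y+\sum_{j\ge m}\omega_j\le\delta$. Then
$$\Phi_n^y+\sum_{j=m}^{n-1}G_j^y\le\Phi_m^y+\sum_{j\ge m}\omega_j\qquad\text{for all }n\ge m.\tag{15}$$

We need two more facts. First, the $K$-terms of $\Phi_n^y$ do not depend on $y$ and tend to zero. Indeed, $s/\sigma\to1$ if $x_k^c\ne0$, and $0\le\Lambda\le s+\sigma\log(\sigma/\epsilon_n)\to0$ otherwise.

Second, the logarithm in $G_n^y$ equals $\eta(z_k)-\eta(x_k^n)$, where
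$$\eta(u)=\tfrac12\log(1+\epsilon_n^2/u^2),\qquad\frac{\epsilon_n^2}{2(u^2+\epsilon_n^2)}\le\eta(u)\le\frac{\epsilon_n^2}{2u^2}.\tag{16}$$

### 3.3 Some cluster point lies in the relative interior

Suppose not. Then $\mu_n=\min_{k\in S}x_k^n$ is eventually positive and tends to zero. So there are infinitely many $m$ with $\mu_m=\max_{n\ge m}\mu_n$. Pass to a subsequence of these along which $x^m\to\bar x$. For each large such $m$, put
$$t=\mu_m^{\gamma/2},\qquad y=(1-t)\bar x+tx^c.$$
The constants below do not depend on $m$.

For $\epsilon\le\epsilon_m\le2\mu_m\le2t^2$, estimate (10) gives $\|w(\epsilon)-y\|\le C\mu_m^\gamma=Ct^2$. Hence $w_k(\epsilon)\ge ct\ge\epsilon$ on $S$, and $y$ is $m$-admissible.

For $n\ge m$ we have $\mu_n\le t^2$. By (9) and (16), if $m$ is large,
$$G_n^y\ge\epsilon_n^2\Big(\frac{ct}{\mu_n^2}-\frac C{\mu_n}-C\Big)\ge0.$$

Finally, $\Phi_m^y\to0$ along the subsequence. Both $x^m$ and $w(\epsilon_m)$ tend to $\bar x$, so only the terms with $k\in S$ and $\bar x_k=0$ need checking. For these, $w_k\le Ct$ and
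$$w_k\,g(x_k^m/w_k)\le x_k^m+Ct\log(1/\mu_m)\to0.$$

Thus (15) applies for one large $m$, which we now fix. The sequence $\Phi_n^y$ is bounded, and $w_k(\epsilon_n)\to y_k>0$ on $S$. Since $g(0+)=\infty$, this forces $\liminf\mu_n>0$, a contradiction.

### 3.4 Convergence

Let $\bar x$ minimize $R$ over the compact set of cluster points. By Section 3.3, $\bar x\in\operatorname{ri}X^*$. Fix $t\in(0,1)$ and put $y=(1-t)\bar x+tx^c$. This point is $n$-admissible for large $n$. We claim that $G_n^y\ge0$ for large $n$.

If $\bar x=x^c$, then $w=z$. The $k$-th term of $G_n^y$ is
$$\pi_kz_k\,(s_k^n/\sigma_k-1)\,(\eta(z_k)-\eta(x_k^n)).$$
Both factors in parentheses have the sign of $x_k^n-z_k$, so the term is nonnegative.

If $\bar x\ne x^c$, then $R(y)<R(\bar x)$. Consider any convergent subsequence $x^n\to\hat x$. If $\hat x_k=0$ for some $k\in S$, then (16) gives $G_n^y/\epsilon_n^2\to+\infty$ along it. Otherwise,
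$$\frac{2G_n^y}{\epsilon_n^2}\to\sum_{k\in S}\lambda_k(\hat x_k-y_k)\Big(\frac1{(x_k^c)^2}-\frac1{\hat x_k^2}\Big)=\langle\nabla R(\hat x)-\nabla R(x^c),\hat x-y\rangle.$$
Since $x^c\in\operatorname{ri}X^*$ minimizes $R$, we have $\langle\nabla R(x^c),\hat x-y\rangle=0$. By convexity, the limit is at least $R(\hat x)-R(y)$. Hence, for the whole sequence,
$$\liminf_n\,2G_n^y/\epsilon_n^2\ge R(\bar x)-R(y)>0.\tag{17}$$
This proves the claim.

Along a subsequence with $x^m\to\bar x$,
$$\Phi_m^y\to\phi(t):=\tfrac12\|\bar x-y\|_H^2+\sum_{k\in S}\lambda_ky_k\,g(\bar x_k/y_k).$$
Also $\phi(t)\to0$ as $t\to0$. For small $t$, (15) and (12) therefore give $\limsup_n\|x_S^n-y_S\|^2\le C\phi(t)$, with $C$ independent of $t$. Letting $t\to0$ proves $x^n\to\bar x$.

If $\bar x\ne x^c$, then (15) and (17) also give $\sum\epsilon_n^2<\infty$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

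Let $y^n$ be the point of $X^*$ nearest to $x^n$. By (4), $\|x^n-y^n\|^2\le Ce_n$.

### Parts (a) and (b)

By convexity and (6),
$$e_n-C_0\epsilon_n\le\langle\nabla F_{\epsilon_n}(x^n),x^n-y^n\rangle\le\|d^n\|_{H+D_n}\|x^n-y^n\|_{H+D_n}.\tag{18}$$
If $x_k^\infty\ne0$, then $(D_n)_{kk}$ is bounded. If $x_k^\infty=0$, then $y_k^n=0$ by Theorem 1, and
$$(D_n)_{kk}(x_k^n-y_k^n)^2\le2\lambda_k|x_k^n|^{q_k}.$$
The last quantity is $O(e_n)$ for $k\notin Z$, by (3). It is $O(\sqrt{e_n})$ for $k\in Z$, by (4). So $\|x^n-y^n\|^2_{H+D_n}$ is always $O(\sqrt{e_n})$, and it is $O(e_n)$ if $Z=\emptyset$.

Combining this with (8) and (18), whenever $e_n\ge2C_0\epsilon_n$ we obtain
$$e_{n+1}\le e_n-ce_n^{3/2},\qquad\text{and}\qquad e_{n+1}\le(1-c)e_n\ \text{ if }Z=\emptyset.$$
In the other case, $e_{n+1}\le e_n<2C_0\epsilon_n$. This proves (b).

For (a), we may suppose $e_n\ge2C_0\epsilon_{\lfloor n/2\rfloor}$. Then $e_j\ge2C_0\epsilon_j$ for $\lfloor n/2\rfloor\le j<n$. For these $j$ we get $e_{j+1}^{-1/2}\ge e_j^{-1/2}+c/2$. Hence $e_n\le Cn^{-2}$.

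### Part (c)

Near $x^\infty$, define $\Psi(x)$ by adding $\lambda_k\log x_k$ to the $k$-th coordinate of $Hx$ for each $k\in S$. Let $v$ be a difference of two minimizers. By (5) and (6),
$$\langle v,Hd^n\rangle+\sum_{k\in S}\lambda_kv_k\big(x_k^{n+1}/s_k^n-1\big)=0.$$
Since $x_S^\infty>0$, for $k\in S$ we have
$$x_k^{n+1}/s_k^n-1=\log x_k^{n+1}-\log x_k^n+O(\|d^n\|^2+\epsilon_n^2).$$
Summing from $n$ to infinity and using (8),
$$|\langle v,\Psi(x^n)-\Psi(x^\infty)\rangle|\le C\|v\|\Big(e_n+\sum_{j\ge n}\epsilon_j^2\Big).$$
Now take $v=y^n-x^\infty$. Since $v$ is supported in $S$ and $H\succeq0$,
$$c\|v\|^2\le\langle v,\Psi(y^n)-\Psi(x^\infty)\rangle\le C\|v\|\Big(\|y^n-x^n\|+e_n+\sum_{j\ge n}\epsilon_j^2\Big).$$
Together with $\|y^n-x^n\|\le C\sqrt{e_n}$, this proves (c).

### Part (d)

All statements below concern large $n$. Put $\zeta_n=\sum_{k\in Z}x_k^n$. By (9), $\zeta_n\ge\epsilon_n/2>0$ and
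$$(1-C\|p^n-p^*\|)\,\zeta_n\le\zeta_{n+1}\le C\zeta_n.\tag{19}$$
We will show that $\|p^n-p^*\|=O(\zeta_n)$.

By (19), $\liminf\zeta_{n+1}/\zeta_n\ge1$. So for $a_n\ge0$, $\rho<1$ and $j\in\{1,2\}$, dividing by $\zeta_{n+1}^j$ shows that
$$a_{n+1}\le\rho a_n+C\zeta_n^j\quad\Longrightarrow\quad a_n=O(\zeta_n^j).\tag{20}$$

Let $J=\{k:x_k^\infty\ne0\text{ or }q_k=2\}$ and $\nu_n=\|x^n_{J^c}\|$. Since $Z\subset J^c$, we have $\epsilon_n\le C\nu_n$.

*Coordinates outside $J$.* For $k\in I$, we have $|x_k^{n+1}|\le\rho(|x_k^n|+\epsilon_n)$ for some $\rho<1$. So $x_k^n=O(\zeta_n)$ by (20). For $k\notin J$ with $q_k>1$, we have $p_k^*=0$ and
$$|x_k^{n+1}|=|p_k^n|(s_k^n)^{2-q_k}/(\lambda_kq_k)\le o(1)\|p^n-p^*\|.$$
With (19), these estimates give
$$\nu_{n+1}\le C\zeta_n+o(1)\|p^n-p^*\|.\tag{21}$$

*Coordinates in $J$.* For $u\in\mathbb R^J$, let $\psi(u)=F(u,0)-F^*$, and put $\psi_n=\psi(x_J^n)$. The function $\psi$ is convex, and it is $C^2$ near $x_J^\infty$. Every point of $X^*$ is supported in $J$. Convexity and local smoothness give
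$$\psi_n\le\|\nabla\psi(x_J^n)\|\,\operatorname{dist}((x_J^n,0),X^*),\qquad\|\nabla\psi(x_J^n)\|\le C\operatorname{dist}((x_J^n,0),X^*).$$
By (4), it follows that
$$c\psi_n\le\|\nabla\psi(x_J^n)\|^2\le C\psi_n.\tag{22}$$

With $Q_n=(H+D_n)_{JJ}$, the rows in $J$ of (6) read
$$Q_nd_J^n=-\nabla\psi(x_J^n)+O(\nu_n+\nu_{n+1}).\tag{23}$$
The matrices $(D_n)_{JJ}$ converge to some $D\succ0$, and
$$\nabla^2\psi(x_J^\infty)\preceq2H_{JJ}+D=2\lim Q_n-D.$$
Taylor's formula therefore gives
$$\psi_{n+1}\le\psi_n+\langle\nabla\psi(x_J^n)+Q_nd_J^n,d_J^n\rangle-c\|d_J^n\|^2.$$
Using (22), (23) and Young's inequality, we obtain, with a fixed $C_1>0$,
$$\psi_{n+1}\le(1-c)\psi_n+C_1(\nu_n^2+\nu_{n+1}^2).\tag{24}$$
If $J$ is empty, then $\psi_n=0$ and (24) is trivial.

*Conclusion.* By (3), (6), (22) and (23),
$$\|p^n-p^*\|\le C(\sqrt{\psi_n}+\nu_n+\nu_{n+1}).\tag{25}$$
Inserting this in (21) gives $\nu_{n+1}^2\le C\zeta_n^2+o(1)(\psi_n+\nu_n^2)$. Together with (24), this shows that $a_n=\psi_n+2C_1\nu_n^2$ satisfies $a_{n+1}\le\rho a_n+C\zeta_n^2$ for some $\rho<1$.

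By (20) and (25), $\|p^n-p^*\|\le C\zeta_n$. Now (19) gives $\zeta_{n+1}\ge\zeta_n-C\zeta_n^2$. Since $\zeta_n\to0$, we get $1/\zeta_{n+1}\le1/\zeta_n+2C$, and so $\zeta_n\ge c/n$. All minimizers vanish on $Z$, so $\operatorname{dist}(x^n,X^*)\ge c/n$. The bound on $F$ follows from (4). ∎

## 5. Proof of Theorem 3

Since $H\succeq A^TA$, inequality (7) gives $\|d^n\|_H^2\le2(e_n-e_{n+1})\le2V$. We also have $F_{\epsilon_n}(x^n)\le V$. By (6), $p^n-p^{n-1}=(H-A^TA)d^{n-1}-Hd^n$. Therefore
$$\|p^n\|\le\sqrt{8\|H\|V},\qquad\|p^n-p^{n-1}\|\le\|H\|^{1/2}\big(\|d^{n-1}\|_H+\|d^n\|_H\big).\tag{26}$$

**A one-step inequality.** Convexity of $f$ and (6) give
$$\begin{aligned}f(x^{n+1})-f(x^*)&\le\langle\nabla f(x^n),x^{n+1}-x^*\rangle+\tfrac12\|d^n\|_H^2\\&=-\langle p^n,x^{n+1}-x^*\rangle+\tfrac12\|x^n-x^*\|_H^2-\tfrac12\|x^{n+1}-x^*\|_H^2.\end{aligned}\tag{27}$$
Fix a coordinate, drop $k$, and write $s=s_k^n$, $s_+=s_k^{n+1}$, $x^+=x_k^{n+1}$ and $p=p_k^n$. By concavity of $t\mapsto t^{q/2}$,
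$$px^+=\lambda qs^{q-2}(s_+^2-\epsilon_{n+1}^2)\ge\lambda\big(2s_+^q-(2-q)s^q-q\epsilon_n^q\big).\tag{28}$$

Put $u=|p|/(\lambda q)$, so that $u\le s^{q-2}s_+$. Apply the inequality $u-v\le u\log(u/v)$ with $v=s_+^{q-1}$, where $0\log0=0$. It gives
$$u\le s_+^{q-1}+(2-q)\,u\log(s_+/s).$$
Young's inequality then yields
$$px^*\le\lambda\big((q-1)s_+^q+|x^*|^q\big)+(2-q)|x^*|\,|p|\log(s_+/s).\tag{29}$$

For $n\le T$, define
$$U_n=\tfrac12\|x^n-x^*\|_H^2+\sum_k\lambda_k(2-q_k)(s_k^n)^{q_k},\qquad\ell_k^n=\log(s_k^n/\epsilon_T).$$
Then $0\le U_n\le\Delta^2/2+V$ and $0\le\ell_k^n\le L$. Combining (27)–(29),
$$e_{n+1}\le U_n-U_{n+1}+2\beta_n+\sum_k(2-q_k)|x_k^*|\,|p_k^n|\,(\ell_k^{n+1}-\ell_k^n).\tag{30}$$

**Summation by parts.** Let $\Sigma=\sum_{n=1}^Tne_n$ and $\Gamma=\|H\|\|x^*\|^2L^2$. Since $0\le\ell_k^n\le L$,
$$\sum_{n<T}(n+1)|p_k^n|(\ell_k^{n+1}-\ell_k^n)\le L\Big(T|p_k^{T-1}|+\sum_{n=1}^{T-1}n|p_k^n-p_k^{n-1}|\Big).$$
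Multiply (30) by $n+1$ and sum over $n<T$. By Cauchy–Schwarz in $k$ and (26),
$$\Sigma\le T\Big(\frac{\Delta^2}2+V\Big)+2\sum_{n<T}(n+1)\beta_n+T\sqrt{8\Gamma V}+\sqrt\Gamma\sum_{n<T}(2n+1)\|d^n\|_H.$$
A second summation by parts gives
$$\Big(\sum_{n<T}(2n+1)\|d^n\|_H\Big)^2\le2T\sum_{n<T}(2n+1)^2(e_n-e_{n+1})\le2T(V+8\Sigma).$$
Now use
$$\sqrt{8\Gamma V}\le2\Gamma+V,\qquad\sqrt{2\Gamma T(V+8\Sigma)}\le8\Gamma T+\frac{V+8\Sigma}{16}.$$
After absorbing $\Sigma/2$ on the left,
$$\Sigma\le T\Big(\Delta^2+\frac{33}8V+20\Gamma\Big)+4\sum_{n<T}(n+1)\beta_n.$$
Since $e_n$ is nonincreasing, $e_T\le2\Sigma/T^2$. This proves the theorem. ∎

## 6. Proof of Corollary 4

Rule (2) gives a positive nonincreasing sequence. By (8), $d^n\to0$, so $\epsilon_n\to0$. Theorems 1 and 2 therefore apply.

**Upper bound.** By (8), some $j\in[n,2n)$ has $\|d^j\|^2\le Ce_n/n$. Hence $\epsilon_{2n}\le C(e_n/n)^{1/4}+\alpha^{n/2}$. Theorem 2(a) gives
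$$e_{4n}\le C\big(n^{-2}+(e_n/n)^{1/4}\big).$$
So $a_n=n^{1/3}e_n$ satisfies $a_{4n}\le C(1+a_n^{1/4})$, and is bounded along the powers of $4$. Monotonicity of $e_n$ gives $e_n=O(n^{-1/3})$.

**Lower bound.** Take $F(x)=\frac12(x/2-2)^2+|x|$. Then $X^*=\{0\}$, $Z=\{1\}$, and $F(x)-F^*=x^2/8$ for $x\ge0$. Write $x_n$ for the iterate, $\tau_n=\epsilon_n^2$ and $h_n=x_n-x_{n+1}$. The iteration is
$$x_{n+1}=P(x_n,\tau_n),\qquad P(x,\tau)=\frac{s}{1+s}\Big(1+\frac{3x}4\Big),\qquad s=\sqrt{x^2+\tau}.$$
For $x>0$, differentiation gives
$$\frac{x}{s(1+s)^2}\le\partial_xP\le1,\qquad0\le\partial_\tau P\le\frac1{2x}.$$

By Lemma 5, $x_n\to0$ and eventually $x_n\ge x_{n-1}/2>0$. So $h_n>0$ for some large $n$. By monotonicity of $P$, this holds for all later $n$ as well.

The inequality $h_n>0$ means $s_n-x_n<x_ns_n/4$. It implies $x_n/s_n\ge1-x_n/4$ and $\tau_n\le Cx_n^3$. The derivative bounds then give
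$$(1-Cx_n)h_{n-1}\le h_n\le h_{n-1}+\frac{\tau_{n-1}-\tau_n}{2x_{n-1}}.\tag{31}$$
In particular, $\liminf h_n/h_{n-1}\ge1$. So eventually $\alpha^n\le h_{n-1}^2\le x_{n-1}h_{n-1}$. By (2) and (31),
$$\tau_n\le h_{n-1}+\alpha^n\le(1+Cx_n)h_n.$$
Since $\tau_{n+1}\ge\min(\tau_n,h_n)$, it follows that $\tau_n-\tau_{n+1}\le Cx_n\tau_{n+1}$.

If $\tau_n<\tau_{n-1}$, then $h_{n-1}\le\tau_n$ by (2), and (31) gives $h_n\le C\tau_n$. If $\tau_n=\tau_{n-1}$, then (31) gives $h_n/\tau_n\le h_{n-1}/\tau_{n-1}$. So $h_n/\tau_n$ is bounded, and $h_n\le Cx_n^3$.

Therefore $x_{n+1}^{-2}\le x_n^{-2}+C$, and $F(x_n)-F^*=x_n^2/8\ge c/n$. ∎

## References

[AC] H. Attouch, R. Cominetti, A dynamical approach to convex minimization coupling approximation with the steepest descent method, *J. Differential Equations* 128 (1996).

[B] A. Beck, On the convergence of alternating minimization for convex programming with applications to iteratively reweighted least squares and decomposition schemes, *SIAM J. Optim.* 25 (2015).

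[DDFG] I. Daubechies, R. DeVore, M. Fornasier, C. S. Güntürk, Iteratively reweighted least squares minimization for sparse recovery, *Comm. Pure Appl. Math.* 63 (2010).

[E] P. P. B. Eggermont, Multiplicative iterative algorithms for convex programming, *Linear Algebra Appl.* 130 (1990).

[FPRW] M. Fornasier, S. Peter, H. Rauhut, S. Worm, Conjugate gradient acceleration of iteratively re-weighted least squares methods, *Comput. Optim. Appl.* 65 (2016); arXiv:1509.04063.

[H] A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952).

[KMaS] C. Kümmerle, T. Masak, D. Stöger, Tight majorizations and convergence rates of nuclear norm minimization IRLS, arXiv:2608.23765.

[KMS] C. Kümmerle, C. Mayrink Verdun, D. Stöger, Iteratively reweighted least squares for basis pursuit with global linear convergence rate, *NeurIPS* 2021; arXiv:2012.12250.

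[LT] Z.-Q. Luo, P. Tseng, Error bounds and convergence analysis of feasible descent methods: a general approach, *Ann. Oper. Res.* 46 (1993).

[M] C. Miller, Expansions of the real field with power functions, *Ann. Pure Appl. Logic* 68 (1994).

[MMKJ] C. Mayrink Verdun, O. Melnyk, F. Krahmer, P. Jung, Fast, blind, and accurate: tuning-free sparse regression with global linear convergence, *COLT* 2024, PMLR 247.

[RRSD] B. Rajaratnam, S. Roberts, D. Sparks, O. Dalal, Lasso regression: estimation and shrinkage via limit of Gibbs sampling, arXiv:1401.2480.

[SV] D. Straszak, N. K. Vishnoi, IRLS and slime mold: equivalence and convergence, arXiv:1601.02712.

[VD] S. Voronin, I. Daubechies, An iteratively reweighted least squares algorithm for sparse regularization, arXiv:1511.08970.
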